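\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\tu}{\widetilde u}
\newcommand{\hnu}{\widehat\nu_1}

\begin{document}
\renewcommand{\labelenumi}{\textit{(\roman{enumi})}}

\title[A short proof of energy stability in cones]{A short proof of energy stability for semilinear elliptic problems in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afonso, Iacopetti and Pacella showed that the stability of the energy of a positive radial solution in a spherical sector, under volume-preserving deformations inside a cone, is governed by the first nonzero Neumann eigenvalue of the domain spanning the cone. We give a short proof of their theorem. One Taylor expansion yields both variations of the energy, and two orthogonality relations give the sign of the second. No separation of variables is needed. The argument also covers the plane and recovers their results for cylinders.
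\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz subdomain of an unbounded Lipschitz domain $\cC\subset\R^N$, $N\ge2$. Suppose that $\Gamma:=\partial\Omega\cap\cC$ is smooth and put $\Gamma_1:=\partial\Omega\setminus\overline\Gamma$. Given $f\in C^1(\R)$, we are concerned with the mixed problem
\begin{equation}\label{eq:pde}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\Gamma_1,
\end{equation}
where $\nu$ is the outer normal, and with its energy
\[
J(u)=\int_\Omega\Big(\frac12|\nabla u|^2-F(u)\Big)\,dx,\qquad F(s)=\int_0^sf .
\]
If $\Omega$ is deformed inside $\cC$ into domains $\Omega_t$ of the same volume, a nondegenerate solution $u$ continues to solutions $u_t$ in $\Omega_t$, whose energy we call $T(t)$. The pair $(\Omega,u)$ is energy-stationary if $T'(0)$ always vanishes, and its stability is decided by the sign of $T''(0)$; see Definition \ref{def:stable}.

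The main case is that of the cone $\Sigma_D=\{rq: r>0,\ q\in D\}$ over a smooth domain $D\subset\mathbb S^{N-1}$. Here $\Omega$ is the sector $\Omega_D=\Sigma_D\cap B_1$ and $u=u_D(r)\in C^2(\overline B_1)$ is a positive radial solution. We write $\lambda_1(D)$ for the first nonzero Neumann eigenvalue of $-\Delta_{\mathbb S^{N-1}}$ on $D$, and
\begin{equation}\label{eq:nu}
\hnu:=\inf_{0\ne z\in C_c^\infty(0,1)}
\frac{\int_0^1r^{N-1}\big((z')^2-f'(u_D)z^2\big)\,dr}{\int_0^1r^{N-3}z^2\,dr}
\end{equation}
for the first singular radial eigenvalue of the linearized operator (see \cite{AG}). For $N\geq3$, the following is the main theorem of Afonso, Iacopetti and Pacella \cite[Theorem 1.1]{AIP}.

\begin{theorem}\label{thm:cone}
Let $N\ge2$ and let $u_D$ be a nondegenerate positive radial solution of \eqref{eq:pde} in $\Omega_D$. Then $(\Omega_D,u_D)$ is energy-stationary. Moreover:
\begin{enumerate}
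\item if $-\hnu<\lambda_1(D)<N-1$, it is unstable;
\item if $\lambda_1(D)>N-1$ and $u_D'(1)\ne0$, it is stable.
\end{enumerate}
\end{theorem}

\begin{remark}
Nondegeneracy and the condition $u_D'(1)\ne0$ are both used in \cite{AIP}, although they are not repeated in the statement given there. The first is the standing assumption under which $T$ is defined. The second is deduced in \cite[Section 3.3]{AIP} from Hopf's lemma, and it is indeed automatic when $f(0)\ge0$. When $f(0)<0$ it can fail, and then $T''(0)$ vanishes in every direction, so it cannot be omitted. See Remarks \ref{rem:nondeg} and \ref{rem:hopf}.
\end{remark}

We comment on earlier work. The threshold $N-1$ was found for $f\equiv1$ by Iacopetti, Pacella and Weth \cite{IPW}. The proof of Theorem \ref{thm:cone} in \cite{AIP}, the only one we know of, builds on their method. It computes two shape derivatives at an arbitrary radial graph, introduces a Lagrange multiplier, and expands in Neumann eigenfunctions of $D$. Each mode gives a singular ordinary differential equation. Its solution is analyzed at the origin, shown to be positive by Sturm comparison, and then compared with $u_D'$ and with the other modes. Afonso \cite{Af} has recently followed the same scheme for the first eigenvalue of the Laplacian.

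We replace these steps by two observations. First, $u_D$ extends as a solution beyond $r=1$, so the energy in $\Omega_t$ can be expanded around $u_D$ itself. This gives $T'(0)$ and $T''(0)$ together, using the perturbed solutions only as elements of $H^1$. Second, the quadratic form of the linearized operator is the sum of a radial form and of the angular form
\[
B(\phi)=\int_{\Omega_D}\frac{|\nabla_{\mathbb S^{N-1}}\phi|^2-(N-1)\phi^2}{r^2}\,dx .
\]
Let $v$ be the normal velocity of the deformation. The derivative $\tu$ of $u_t$ is critical for the whole form, while the explicit function $-u_D'v$, which has the same trace on $\Gamma$, is critical for the radial form. When $\lambda_1(D)>-\hnu$, comparing the two gives
\[
B(\tu)\ \le\ T''(0)\ \le\ B(u_D'v).
\]
The lower bound proves \textit{(ii)} and the upper bound proves \textit{(i)}.

The individual tools are classical. The continuation of $u$ is obtained as in \cite[Proposition 2.1]{AIP}. In the cone, our formula for $T''(0)$ is a weak form of \cite[Lemma 3.9]{AIP}, and only its derivation differs; for related formulas see \cite{BW,BFL,HP}. The use of the equation satisfied by $u_D'$ is standard for radial solutions \cite{CC} and is also central in \cite{AIP}. The bound $\hnu\ge-(N-1)$ is known \cite{CPP}, and we reprove it by Picone's identity. No result of \cite{AIP} or \cite{IPW} is assumed below.

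The same proof applies in the half-cylinder $\cC=\omega\times(0,+\infty)$, where $\omega\subset\R^{N-1}$ is a smooth bounded domain with first nonzero Neumann eigenvalue $\lambda_1(\omega)$. Let $u_\omega=u_\omega(x_N)$ be a nondegenerate positive solution in $\Omega_\omega=\omega\times(0,1)$, and let $\alpha_1$ be the first eigenvalue of $z\mapsto-z''-f'(u_\omega)z$ with $z'(0)=z(1)=0$. We recover \cite[Theorem 4.11]{AIP} in the following form, and with it \cite[Theorems 1.3 and 1.4]{AIP}.

\begin{theorem}\label{thm:cyl}
Assume $\lambda_1(\omega)>-\alpha_1$, let $h$ be the solution of
\[
h''=\big(\lambda_1(\omega)-f'(u_\omega)\big)h\ \text{ in }(0,1),\qquad h'(0)=0,\quad h(1)=-u_\omega'(1),
\]
and set $\rho:=h(1)\big(h'(1)-f(0)\big)$. Then $(\Omega_\omega,u_\omega)$ is energy-stationary. It is unstable if $\rho<0$ and stable if $\rho>0$.
\end{theorem}

Section \ref{sec:general} contains the expansion of the energy. Theorem \ref{thm:cone} is proved in Section \ref{sec:cone} and Theorem \ref{thm:cyl} in Section \ref{sec:cyl}.

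\section{The energy functional in unbounded sets}\label{sec:general}

\subsection{Deformations and nondegenerate solutions}

A \emph{deformation} is a family $\xi_t$, $|t|<\delta$, of homeomorphisms of $\overline\cC$ preserving $\partial\cC$, such that $\xi_0$ is the identity and $t\mapsto\xi_t|_\Omega\in W^{1,\infty}(\Omega;\R^N)$ is of class $C^2$. For small $t$ the map $\xi_t$ is bi-Lipschitz on $\overline\Omega$. A dot denotes the derivative in $t$, and we set
\[
\Omega_t=\xi_t(\Omega),\qquad\Gamma_t=\xi_t(\Gamma),\qquad v=\langle\dot\xi_0,\nu\rangle\ \text{ on }\Gamma .
\]
Since the velocity is tangent to $\partial\cC$, the transport formula \cite[Section 5.2]{HP} reads
\begin{equation}\label{eq:transport}
\frac d{dt}\int_{\Omega_t}g\,dx=\int_{\Gamma_t}g\,\langle\dot\xi_t\circ\xi_t^{-1},\nu\rangle\,d\sigma
\end{equation}
for every fixed $g$ of class $C^1$ near $\overline\Omega$. In particular $\int_\Gamma v\,d\sigma=0$ if the deformation preserves the volume, that is, if $|\Omega_t|=|\Omega|$ for all $t$.

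Let $J_t$ be the energy on $H^1(\Omega_t)$, let $H_t\subset H^1(\Omega_t)$ consist of the functions with zero trace on $\Gamma_t$, and let $H=H_0$. Fix a positive solution $u\in C^2(\overline\Omega)$ of \eqref{eq:pde} and put
\[
Q(\phi,\psi)=\int_\Omega\big(\nabla\phi\cdot\nabla\psi-f'(u)\phi\psi\big)\,dx,\qquad\phi,\psi\in H^1(\Omega).
\]
We use the same letter for a symmetric bilinear form and its quadratic form. The solution $u$ is \emph{nondegenerate} if the restriction of $Q$ to $H\times H$ has trivial kernel. As no growth condition is imposed, we modify $f$ outside $[-1,1+\max u]$ so that it has compact support. Remark \ref{rem:trunc} shows that this is harmless.

\begin{lemma}\label{lem:branch}
If $u$ is nondegenerate, then for small $t$ problem \eqref{eq:pde} in $\Omega_t$ has a unique weak solution $u_t\in H_t$ with $u_t\circ\xi_t$ near $u$ in $H$. The map $t\mapsto u_t\circ\xi_t\in H$ is $C^1$, and $T(t):=J_t(u_t)$ is $C^2$.
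\end{lemma}

\begin{proof}
Since $f'$ is bounded and continuous, the function
\[
E(t,\phi):=J_t(\phi\circ\xi_t^{-1})=\int_\Omega\Big(\frac12\big|(D\xi_t)^{-\top}\nabla\phi\big|^2-F(\phi)\Big)\det D\xi_t\,dx
\]
is $C^2$ near $(0,u)$ in $\R\times H$. The operator $\partial_\phi^2E(0,u)=Q:H\to H^*$ is an injective compact perturbation of an isomorphism, hence invertible. The implicit function theorem applied to $\partial_\phi E=0$ gives $u_t$. Finally, $T'(t)=(\partial_tE)(t,u_t\circ\xi_t)$ is $C^1$.
\end{proof}

\begin{definition}\label{def:stable}
The pair $(\Omega,u)$ is \emph{energy-stationary} if $T'(0)=0$ for all volume-preserving deformations. It is then \emph{stable} if $T''(0)>0$ for all of them with $v\not\equiv0$, and \emph{unstable} if $T''(0)<0$ for one of them.
\end{definition}

In \cite{AIP}, stability in the cone is tested on radial graphs. These correspond to $\xi_t(rq)=e^{\varphi_t(q)}rq$ with $\varphi_t\in C^2(\overline D)$, and $T''(0)$ is then the quantity denoted there by $I''(0)[v,v]$. Our destabilizing deformation will be of this kind, so both parts of Theorem \ref{thm:cone} hold in the sense of \cite{AIP}. The same goes for cartesian graphs in the cylinder.

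\subsection{Expansion of the energy}

\begin{prop}\label{prop:expansion}
Let $u$ be nondegenerate, with $|\nabla u|$ constant on $\Gamma$. Suppose that $u$ extends to a $C^2$ solution of $-\Delta u=f(u)$ in a neighborhood $U$ of $\overline\Omega$, with zero normal derivative a.e.\ on $U\cap\partial\cC$. Then for every volume-preserving deformation there is $\tu\in H^1(\Omega)$ such that
\begin{equation}\label{eq:lin}
\tu=-u_\nu v\ \text{ on }\Gamma,\qquad Q(\tu,\phi)=0\ \text{ for all }\phi\in H,
\end{equation}
and, with $u_{\nu\nu}=\langle D^2u\,\nu,\nu\rangle$,
\begin{equation}\label{eq:second}
T'(0)=0,\qquad T''(0)=Q(\tu)-\int_\Gamma u_\nu u_{\nu\nu}\,v^2\,d\sigma .
\end{equation}
\end{prop}

\begin{proof}
Put $z_t=u_t-u$ in $\Omega_t$. By Lemma \ref{lem:branch}, and since $u$ is $C^2$,
\begin{equation}\label{eq:limit}
\frac{z_t\circ\xi_t}{t}\longrightarrow\tu:=\frac d{dt}\Big|_{t=0}(u_t\circ\xi_t)-\langle\nabla u,\dot\xi_0\rangle\qquad\text{in }H^1(\Omega),
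\end{equation}
and $\tu=-u_\nu v$ on $\Gamma$. Both $u_t$ and $u$ satisfy the equation and the Neumann condition in $\Omega_t$, so both $J_t'(u_t)$ and $J_t'(u)$ vanish on $H_t$. Hence, for $\phi\in H$,
\[
0=\big(J_t'(u_t)-J_t'(u)\big)[\phi\circ\xi_t^{-1}]=\int_0^1J_t''(u+sz_t)[z_t,\phi\circ\xi_t^{-1}]\,ds=t\,Q(\tu,\phi)+o(t).
\]
In the last step we changed variables by $\xi_t$ and used \eqref{eq:limit} and dominated convergence, $f'$ being bounded and continuous. This proves \eqref{eq:lin}. In the same way, Taylor's formula with integral remainder gives
\[
T(t)=J_t(u)+J_t'(u)[u_t-u]+\frac{t^2}2Q(\tu)+o(t^2).
\]
But $J_t'(u)[u_t]=0$, because $u_t\in H_t$. Therefore
\begin{equation}\label{eq:taylor}
T(t)=\int_{\Omega_t}P\,dx+\frac{t^2}2Q(\tu)+o(t^2),\qquad P:=uf(u)-F(u)-\frac12|\nabla u|^2 .
\end{equation}
On $\Gamma$ the $C^1$ function $P$ equals a constant $c$, and $P_\nu=-u_\nu u_{\nu\nu}$. Thus $P\circ\xi_t-c=-t\,u_\nu u_{\nu\nu}v+o(t)$ uniformly on $\Gamma$. As the volume is constant, \eqref{eq:transport} yields
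\[
\frac d{dt}\int_{\Omega_t}P\,dx=\frac d{dt}\int_{\Omega_t}(P-c)\,dx=-t\int_\Gamma u_\nu u_{\nu\nu}\,v^2\,d\sigma+o(t).
\]
Integrating in $t$ and inserting the result in \eqref{eq:taylor}, we obtain \eqref{eq:second}.
\end{proof}

\begin{remark}\label{rem:trunc}
For small $t$, the function $u_t$ solves the problem with the unmodified $f$, because $\|z_t\|_\infty\to0$ by the usual $L^\infty$ estimate. In detail, $g_t:=-\Delta z_t=f(u_t)-f(u)$ is uniformly bounded and $\|g_t\|_2\to0$, so $\|g_t\|_p\to0$ for every $p<\infty$. Fix a Sobolev exponent $s>2$ and $p$ so large that $\gamma:=s-1-s/p>1$. For $l>k\ge k_t:=\sup_{\Gamma_t}|u|$, testing with $(\pm z_t-k)^+\in H_t$ gives
\[
(l-k)^s\,|\{\pm z_t>l\}|\le C\|g_t\|_p^s\,|\{\pm z_t>k\}|^{\gamma},
\]
with $C$ independent of $t$. By Stampacchia's iteration lemma \cite[Lemme 4.1]{St}, this inequality implies $\|z_t\|_\infty\le k_t+C'\|g_t\|_p$, which tends to zero.
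\end{remark}

\section{The case of the cone}\label{sec:cone}

Write $\Omega=\Omega_D$, $u=u_D$ and $\lambda_1=\lambda_1(D)$, so that $\Gamma=D$. The solution $u(r)$ of $u''+\frac{N-1}ru'+f(u)=0$ continues slightly beyond $r=1$, so Proposition \ref{prop:expansion} applies. Differentiating this equation gives
\begin{equation}\label{eq:uprime}
(r^{N-1}u'')'=r^{N-1}Wu',\qquad W:=\frac{N-1}{r^2}-f'(u).
\end{equation}
As in \cite{AIP}, we use that a positive $C^2(\overline B_1)$ solution of the Dirichlet problem in the ball, with $f\in C^1$, satisfies $u'<0$ in $(0,1)$ \cite[Theorem 1]{GNN}.

\subsection{The radial and the angular form}

Let $M\phi(r)$ be the mean of $\phi(r,\cdot)$ over $D$, and let $X=\{\phi\in H^1(\Omega):M\phi=0\}$. On $X$ we split $Q=A+B$, where
\[
A(\phi)=\int_\Omega\big(\phi_r^2+W\phi^2\big)\,dx,\qquad
B(\phi)=\int_\Omega\frac{|\nabla_{\mathbb S^{N-1}}\phi|^2-(N-1)\phi^2}{r^2}\,dx .
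\]
The Poincar\'e inequality on $D$, applied for each $r$, gives $\lambda_1\|\phi/r\|_2^2\le\|\nabla\phi\|_2^2$ and
\begin{equation}\label{eq:B}
B(\phi)\ge\big(\lambda_1-(N-1)\big)\|\phi/r\|_2^2\qquad\text{for }\phi\in X.
\end{equation}
The first inequality shows that $A$ and $B$ are continuous on $X$. It also shows that $\chi(r/\varepsilon)\phi\to\phi$ in $X$ as $\varepsilon\to0$, if $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$.

\begin{lemma}\label{lem:A}
Let $v$ be a Lipschitz function on $D$ with zero mean, and let $w:=-u'(r)v(q)$. Then $w\in X$ and
\begin{align}
A(w,\phi)&=-u''(1)\int_Dv\phi\,d\sigma&&\text{for }\phi\in X,\label{eq:Aw}\\
A(\eta)&\ge(\hnu+N-1)\|\eta/r\|_2^2\ge0&&\text{for }\eta\in X\cap H.\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
Since $u'=O(r)$, the gradient of $w$ is bounded, so $w\in X$. By density we may assume that $\phi$ and $\eta$ vanish near the origin. By \eqref{eq:uprime},
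\[
r^{N-1}(w_r\phi_r+Ww\phi)=-v\,\partial_r(r^{N-1}u''\phi),
\]
which integrates to \eqref{eq:Aw}. The first inequality in \eqref{eq:A} is the definition \eqref{eq:nu}, applied on almost every ray. Finally, for $z\in C_c^\infty(0,1)$, equation \eqref{eq:uprime} gives Picone's identity
\[
r^{N-1}\big((z')^2+Wz^2\big)=r^{N-1}\Big(z'-\frac{u''}{u'}z\Big)^2+\Big(r^{N-1}\frac{u''}{u'}z^2\Big)'.
\]
Integrating it shows that $\hnu+N-1\ge0$.
\end{proof}

\subsection{Stability of the spherical sector}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The pair is energy-stationary by \eqref{eq:second}. Fix a volume-preserving deformation, and let $\tu$ and $w$ be as in Proposition \ref{prop:expansion} and Lemma \ref{lem:A}. Since $v$ has zero mean, $M\tu\in H$. Since $f'(u)$ is radial, $Q(M\tu,\phi)=Q(\tu,M\phi)=0$ for all $\phi\in H$. By nondegeneracy $M\tu=0$, and so
\[
\eta:=\tu-w\in X\cap H .
\]
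By \eqref{eq:Aw} we have $A(w)=u'(1)u''(1)\int_Dv^2\,d\sigma$, so \eqref{eq:second} says that $T''(0)=Q(\tu)-A(w)$. Moreover $A(w,\eta)=0$ by \eqref{eq:Aw}, and $Q(\tu,\eta)=0$ by \eqref{eq:lin}. Hence
\begin{equation}\label{eq:pyth}
A(\tu)=A(w)+A(\eta),\qquad Q(w)=Q(\tu)+Q(\eta).
\end{equation}
As $Q=A+B$, we conclude that
\begin{equation}\label{eq:key}
T''(0)=B(\tu)+A(\eta)=B(w)-Q(\eta).
\end{equation}

\textit{(i)} Let $v$ be a Neumann eigenfunction for $\lambda_1$. The deformation $\xi_t(rq)=(1+Ntv(q))^{1/N}rq$ has normal velocity $v$, and $|\Omega_t|=\frac1N\int_D(1+Ntv)\,d\sigma=|\Omega|$. Adding \eqref{eq:B} and \eqref{eq:A} gives $Q(\eta)\ge(\lambda_1+\hnu)\|\eta/r\|_2^2\ge0$. Therefore
\[
T''(0)\le B(w)=\big(\lambda_1-(N-1)\big)\|w/r\|_2^2<0 .
\]

\textit{(ii)} If $v\not\equiv0$, then $\tu\ne0$, because its trace is $-u'(1)v$. By \eqref{eq:A} and \eqref{eq:B},
\[
T''(0)\ge B(\tu)\ge\big(\lambda_1-(N-1)\big)\|\tu/r\|_2^2>0 .\qedhere
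\]
\end{proof}

\begin{remark}\label{rem:nondeg}
In both cases of the theorem $\lambda_1+\hnu>0$, so $Q$ is positive definite on $X\cap H$. If $\phi$ lies in the kernel of $Q$ on $H$, so does $\phi-M\phi\in X$, and hence $\phi$ is radial. It thus suffices to assume nondegeneracy among radial functions (compare \cite[Corollary 3.7]{AIP}).

Even this serves only to produce $u_t$. If $u$ is degenerate but a $C^1$ branch $t\mapsto u_t\circ\xi_t$ through $u$ is given, replacing $\tu$ by $\tu-M\tu$ changes neither \eqref{eq:lin} nor $Q(\tu)$. So \eqref{eq:key} still holds along that branch.
\end{remark}

\begin{remark}\label{rem:hopf}
If $u'(1)=0$, then $\tu\in H$, and \eqref{eq:lin} and \eqref{eq:second} give $T''(0)=0$ for every volume-preserving deformation. This case does occur. Let $N=3$, let $k$ be the first positive root of $\tan k=k$, and take
\[
f(s)=k^2(s-1),\qquad u(r)=1-\frac{\sin kr}{r\sin k}.
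\]
Then $u$ is a positive solution with $u(1)=u'(1)=0$. It is nondegenerate among radial functions because $k\notin\pi\mathbb Z$, and hence nondegenerate whenever $\lambda_1(D)>2$.
\end{remark}

\section{The case of the cylinder}\label{sec:cyl}

Now write $\Omega=\Omega_\omega$, $u=u_\omega$, $\lambda_1=\lambda_1(\omega)$ and $x=(x',x_N)$. The solution of $-u''=f(u)$ continues beyond $[0,1]$, so Proposition \ref{prop:expansion} applies again.

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Stationarity follows from \eqref{eq:second}. Define $X$ by means of averages over $\omega$, and split $Q=A+B$ with
\[
A(\phi)=\int_\Omega\big(\phi_{x_N}^2+(\lambda_1-f'(u))\phi^2\big)\,dx,\qquad
B(\phi)=\int_\Omega\big(|\nabla_{x'}\phi|^2-\lambda_1\phi^2\big)\,dx .
\]
Then $B\ge0$ on $X$, and $A\ge0$ on $H$ because $\lambda_1+\alpha_1>0$. The function $w=h(x_N)v(x')$ satisfies $A(w,\phi)=h'(1)\int_\Gamma v\phi\,d\sigma$ for all $\phi\in H^1(\Omega)$. As in the cone, $\eta=\tu-w\in X\cap H$ and \eqref{eq:pyth} holds. Since $u''(1)=-f(0)$, formula \eqref{eq:second} becomes
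\[
T''(0)-\rho\int_\omega v^2\,dx'=Q(\tu)-A(w)=B(\tu)+A(\eta)=B(w)-Q(\eta).
\]
This quantity therefore lies between $0$ and $B(w)$. The lower bound gives stability if $\rho>0$. If $\rho<0$, take a Neumann eigenfunction $v$ for $\lambda_1$ and the volume-preserving deformation $\xi_t(x)=(x',(1+tv(x'))x_N)$. Then $B(w)=0$, so $T''(0)<0$.
\end{proof}

\begin{remark}
Integrating $(h'u'-hu'')'=\lambda_1hu'$ gives
\[
\rho=-f(u(0))h(0)-\lambda_1\int_0^1hu'\,dx_N,
\]
which is the expression used in \cite[Theorem 4.11]{AIP}. For $f\equiv1$ we have $h=\cosh(\sqrt{\lambda_1}\,x_N)/\cosh\sqrt{\lambda_1}$, so $\rho=\sqrt{\lambda_1}\tanh\sqrt{\lambda_1}-1$. This gives the threshold of \cite[Theorem 1.3]{AIP}. If $f(0)=0$, then $u'(1)\ne0$ by uniqueness for the Cauchy problem, and
\[
\rho=h(1)h'(1)=\int_0^1\big((h')^2+(\lambda_1-f'(u))h^2\big)\,dx_N .
\]
This is positive when $\lambda_1>\|f'(u)\|_\infty$, which gives \cite[Theorem 1.4]{AIP}.
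\end{remark}

\end{document}
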